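\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cum}{cum}

\begin{document}
\title{A short proof of the nonconventional local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05; Secondary: 60J05}
\keywords{local limit theorem, Markov chain, Doeblin condition,
nonconventional sums.}

\begin{abstract}\noindent
Hafouta and Kifer proved a local limit theorem for the sums
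$S_N=\sum_{n=1}^NF(\xi_n,\xi_{2n},\dots,\xi_{\ell n})$, where $F$ is square
integrable and $\{\xi_n\}$ is a stationary Markov chain satisfying a
two-sided Doeblin condition. We give a short self-contained proof. An
elementary conditioning argument bounds the characteristic function of $S_N$
at all frequencies at once. The same inequality gives positivity of the
limiting variance and covers the finite state version of the theorem. No
Fourier operators, large deviations or martingale approximations are used,
and the required central limit theorem is proved along the way.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The oldest local limit theorem, due to De Moivre and Laplace, approximates
individual binomial probabilities by values of a Gaussian density. Results of
this kind are now known for sums $\sum_{n\le N}F(\xi_n)$ over wide classes of
Markov chains. Our subject is their analogue for
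\begin{equation}\label{sum}
S_N=\sum_{n=1}^NF(\xi_n,\xi_{2n},\dots,\xi_{\ell n}).
\end{equation}
For a product of indicators $F$, this is the number of progressions
$n,2n,\dots,\ell n$, $n\le N$, along which the chain visits prescribed sets.
Following Furstenberg \cite{Fu}, such sums are called nonconventional. Central
limit theorems for them were obtained by Kifer \cite{Ki} and by Kifer and
Varadhan \cite{KV}, and the local limit theorem by Hafouta and Kifer
\cite{HK1}.

The proof in \cite{HK1} has three substantial parts. First, the central limit
theorem is obtained by adapting the martingale approximation of \cite{KV}.
Second, the limiting variance is shown to be positive with the help of lower
bounds for variances of inhomogeneous Markov sums. Third, the characteristic
function $\varphi_N$ of $S_N$ is controlled by a product of random Fourier
operators. The contracting factors of this product are counted by large
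deviations estimates or, as remarked there, by the Chebyshev inequality. This
is done separately for small and large frequencies, and then once more for
finite chains. The later works \cite[Ch.~2]{HK2} and \cite{Ha2} reach chains
generated by expanding maps and Young towers, using contraction of complex
cones by random operators.

We replace the second and third parts by the single inequality
\begin{equation}\label{key}
|\varphi_N(\theta)|\le 2^\ell e^{-cN\kappa(\theta)},\qquad\theta\in\bbR,
\end{equation}
where $1-\kappa$ is the characteristic function of one explicit symmetric
random variable. Its proof takes less than a page. With \eqref{key} and the
central limit theorem in hand, the argument ends as it does for independent
summands. We prove the central limit theorem directly as well, so that only
textbook facts are taken from outside.

Most of the tools have a history. From \cite{HK1} we take the idea of using
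only the last summands, whose final argument occurs in no other summand, and
the passage to independent copies of the chain. Freezing everything outside a
sparse set of sites is the device of Dobrushin and Tirozzi \cite{DT} for Gibbs
fields. For Markov chains it is a probabilistic form of Nagaev's two-step
estimate \cite{Na}. For conventional sums over inhomogeneous chains, bounds
like \eqref{key} appear in \cite{MPP} and \cite{HPW}, and $\kappa$ is akin to
the structure constants of \cite{DS}. For superlinearly growing times,
\cite{Ha2} bounds $|\varphi_N|$, up to an additive error, by the expectation of
a product of $[0,1]$-valued functions. What we add is a direct estimate of such
a product for the sums \eqref{sum}. The upper mixing bound is applied only
$\ell-1$ times, so it costs a constant, while the lower bound gains a factor at
every step. No additive error arises and nothing has to be counted. In the
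central limit theorem we sum covariances along lines as in \cite{KV}, and we
use cumulants as in \cite{Ja}, \cite{BG} and, for nonconventional sums,
\cite{Ha1}. The concluding Fourier inversion is classical
(cf.\ \cite[Ch.~10]{Bre}).

The results are stated in Section \ref{sec2}. Section \ref{sec3} contains the
central limit theorem. In Section \ref{sec4} we deduce the local limit theorem
from \eqref{key}, which is proved in Section \ref{sec5}. Section \ref{sec6}
checks our hypotheses in the two settings of \cite{HK1}.

\section{Preliminaries and main results}\label{sec2}

Let $\xi_0,\xi_1,\dots$ be a stationary Markov chain on a Polish space $\cX$,
with marginal law $\mu$ and $k$-step transition probabilities $P(k,x,\cdot)$.
Fix $\ell\ge1$ and a real Borel function $F$ on $\cX^\ell$ such that
\begin{equation}\label{moments}
\int F^2d\mu^\ell<\infty\quad\text{and}\quad\int Fd\mu^\ell=0.
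\end{equation}
We write points of $\cX^\ell$ as $(x,y)$ with $x\in\cX^{\ell-1}$ and $y\in\cX$,
where $\cX^0$ is a single point. Put
\[
F_\ell(x,y)=F(x,y)-\int F(x,z)d\mu(z),\qquad
\Xi_n=(\xi_n,\xi_{2n},\dots,\xi_{\ell n}),
\]
so that $S_N=\sum_{n=1}^NF(\Xi_n)$ and $S_0=0$.

\begin{assumption}\label{ass}
There are $n_0\ge1$, $\gamma\in(0,1)$ and a probability measure $\eta$ with
\begin{equation}\label{doeblin}
\gamma\eta\le P(n_0,y,\cdot)\le\gamma^{-1}\eta\quad\text{for all }y\in\cX.
\end{equation}
Moreover, $ES^2_{n_0-1}<\infty$.
\end{assumption}

\begin{theorem}\label{clt}
Under \eqref{moments} and Assumption \ref{ass} the finite limit
\begin{equation}\label{sigma}
\sigma^2=\lim_{N\to\infty}\frac1N\var S_N=\lim_{N\to\infty}\frac1NES_N^2
\end{equation}
exists, and $N^{-1/2}S_N$ converges in distribution to the centered, possibly
degenerate, normal law with variance $\sigma^2$.
\end{theorem}

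As in \cite{HK1}, for $x\in\cX^{\ell-1}$ let
\[
B_x=\{h\ge0:\ F(x,y)-F(x,y')\in h\bbZ\ \text{ for $\mu^2$-almost all }(y,y')\}.
\]
The \emph{non-lattice case} is the one where
$\mu^{\ell-1}\{x:B_x=\emptyset\}>0$. We then set $h=0$ and let $\cL_0$ be the
Lebesgue measure. In the \emph{lattice case} there is $h>0$ such that, for
$\mu^{\ell-1}$-almost all $x$, we have $\sup B_x=h$ and
$F(x,\cdot)\in h\bbZ$ $\mu$-a.e. Here we also require that
$S_{n_0-1}\in h\bbZ$ a.s., and we let $\cL_h$ be $h$ times the counting
measure on $h\bbZ$. The two conditions on $S_{n_0-1}$ hold automatically in
the framework of \cite{HK1}, see Remark \ref{first}.

The following is the main theorem of \cite{HK1} (Theorem 2.6 in the arXiv
version).

\begin{theorem}\label{main}
Suppose that \eqref{moments} holds, that Assumption \ref{ass} holds with
$n_0=\ell$, and that $F_\ell$ is not $\mu^\ell$-a.e.\ zero. Then $\sigma^2>0$.
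In both the lattice and the non-lattice case, every continuous compactly
supported $g:\bbR\to\bbR$ satisfies
\begin{equation}\label{llt}
\lim_{N\to\infty}\sup_u\Big|\sigma\sqrt{2\pi N}\,Eg(S_N-u)
-e^{-\frac{u^2}{2N\sigma^2}}\int gd\cL_h\Big|=0,
\end{equation}
where $u$ ranges over $h\bbZ$ in the first case and over $\bbR$ in the second.
\end{theorem}

\begin{remark}\label{first}
A standing assumption of \cite{HK1} is that the $\psi$-mixing coefficients of
the chain satisfy $\psi(m)\le\alpha^{-1}e^{-\alpha m}$ for all $m\ge1$. Then
the law of every $\Xi_n$ is at most $(1+\psi(1))^{\ell-1}\mu^\ell$, which
implies both conditions on $S_{n_0-1}$. They are all that we keep from that
assumption, and they cannot be dropped. Indeed, let $\ell=n_0=2$ and
$\xi_n=(\epsilon_n,\epsilon_{n+1})$, where the $\epsilon_n$ are independent and
uniform on $[0,1]$. Then \eqref{doeblin} holds, but $\Xi_1$ lies in a
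$\mu^2$-null set. Changing $F$ on this set affects only the first summand, and
it can make $\var S_N$ infinite or move $S_N$ off the lattice.
\end{remark}

We also obtain the finite state version (Theorem 2.7 there).

\begin{theorem}\label{finite}
Let $\cX$ be finite and let some power of the transition matrix have only
positive entries. Suppose that the $\ell$-step transition probabilities
satisfy, for all $y,y'\in\cX$,
\begin{equation}\label{common}
\sum_a\min(p^{(\ell)}_{ay},p^{(\ell)}_{ay'})>0\quad\text{and}\quad
\sum_b\min(p^{(\ell)}_{yb},p^{(\ell)}_{y'b})>0.
\end{equation}
If $\int Fd\mu^\ell=0$ and $F_\ell\not\equiv0$, then the conclusions of
Theorem \ref{main} hold.
\end{theorem}

One argument proves both theorems. Let $Q_{a,b}$ be a regular conditional law
of $\xi_\ell$ given $\xi_0=a$ and $\xi_{2\ell}=b$, and let
\[
\nu=E\big(Q_{\xi_0,\xi_{2\ell}}\times Q_{\xi_0,\xi_{2\ell}}\big).
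\]
Thus $\nu$ is the joint law of the midpoints of two conditionally independent
paths of length $2\ell$ with common endpoints. In Section \ref{sec6} we check
that Theorems \ref{main} and \ref{finite} are special cases of the following
result.

\begin{theorem}\label{general}
Suppose that \eqref{moments} holds, that Assumption \ref{ass} holds with some
$n_0$, and that $F_\ell$ is not $\mu^\ell$-a.e.\ zero. If $\mu^2\ll\nu$, then
the conclusions of Theorem \ref{main} hold.
\end{theorem}

\section{Variance and central limit theorem}\label{sec3}

We begin with two standard mixing estimates. For a finite set of times $I$
write $\xi_I=(\xi_t)_{t\in I}$. Call finite sets $I_1,\dots,I_k$
\emph{$r$-separated} if $\min I_{j+1}\ge\max I_j+r$ for all $j<k$.

\begin{lemma}\label{mix}
There are $C_0>0$ and $\rho\in(0,1)$ such that the following holds for
$r\ge n_0$.

(i) If $\min I\ge t+r$, then the conditional law of $\xi_I$ given
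$\xi_0,\dots,\xi_t$ lies between $1-C_0\rho^r$ and $1+C_0\rho^r$ times the law
of $\xi_I$.

(ii) If $I_1,\dots,I_k$ are $r$-separated, then the law of
$(\xi_{I_1},\dots,\xi_{I_k})$ has a density $1+O(\rho^r)$ with respect to the
product of its $k$ marginals. The implied constant depends only on $k$ and the
chain. If $C_0\rho^r\le\frac12$, this density lies between $2^{-k}$ and $2^k$.
\end{lemma}

\begin{proof}
Integrating \eqref{doeblin} gives $\gamma\eta\le\mu\le\gamma^{-1}\eta$. Hence
$0\le P(n_0,\cdot,\Gamma)\le\gamma^{-2}\mu(\Gamma)$ for each Borel set
$\Gamma$. One step of the chain does not increase the oscillation of a
function, and by the lower bound in \eqref{doeblin}, $n_0$ steps multiply it by
at most $1-\gamma$. As $\mu(\Gamma)$ is the $\mu$-mean of $P(m,\cdot,\Gamma)$,
\[
|P(m,y,\Gamma)-\mu(\Gamma)|\le\gamma^{-2}(1-\gamma)^{[m/n_0]-1}\mu(\Gamma),
\qquad m\ge n_0,\ y\in\cX.
\]
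The Markov property turns this into (i), and $k-1$ applications of (i) give
(ii).
\end{proof}

Fix once and for all an integer $r_0\ge n_0$ with $C_0\rho^{r_0}\le\frac12$.

\begin{lemma}\label{covar}
Let $A$ and $B$ be sets of times at distance at least $r\ge0$ from each other,
with $|A|+|B|\le k$. If $U$ is a function of $\xi_A$ and $V$ is a function of
$\xi_B$, then $|\cov(U,V)|\le C_k\rho^r\|U\|_2\|V\|_2$.
\end{lemma}

\begin{proof}
For $r<r_0$ use the Cauchy--Schwarz inequality. Otherwise cut $A\cup B$ into
maximal runs of successive elements that belong to the same one of the two
sets. These runs are $r$-separated. Let $\tilde E$ denote the expectation after
they are made independent, so that $U$ and $V$ become independent. By Lemma
\ref{mix}(ii), $EW=\tilde EW+O(\rho^r)\tilde E|W|$ for $W=U,V,UV$. Hence
$\cov(U,V)=O(\rho^r)\tilde E|U|\,\tilde E|V|$. Finally,
$\tilde E|U|\le2^kE|U|$, and likewise for $V$.
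\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
\emph{Reduction to bounded functions.} By Lemma \ref{mix}(ii),
\begin{equation}\label{law}
\text{the law of $\Xi_n$ has a density $1+O(\rho^n)$ with respect to
$\mu^\ell$ if $n\ge n_0$.}
\end{equation}
For $G\in L^2(\mu^\ell)$, with norm $\|G\|$, put
\[
Y_n=G(\Xi_n)-EG(\Xi_n),\qquad Z_N(G)=N^{-1/2}\sum_{n=n_0}^NY_n.
\]
By \eqref{law} and \eqref{moments} we have $EF(\Xi_n)=O(\rho^n)$ for
$n\ge n_0$, and so $N^{-1/2}S_N-Z_N(F)\to0$ in $L^2$. It therefore suffices to
show, for every $G$ and every real $t$, that $\|Z_N(G)\|_2$ has a limit
$\sigma_G$ and that $Ee^{itZ_N(G)}\to e^{-\sigma_G^2t^2/2}$.

The sets of times used by $\Xi_m$ and $\Xi_n$ are at distance
$d(m,n)=\min_{1\le i,j\le\ell}|im-jn|$. For each $n$ and $r$,
\begin{equation}\label{count}
\#\{m:d(m,n)\le r\}\le\ell^2(2r+1).
\end{equation}
Together with \eqref{law} and Lemma \ref{covar} this gives
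\begin{equation}\label{tail}
\frac1N\sum_{\substack{n_0\le m,n\le N\\ d(m,n)\ge R}}|EY_mY_n|
\le C\|G\|^2\sum_{r\ge R}(2r+1)\rho^r,
\end{equation}
with $C$ independent of $N$, $R$ and $G$. Taking $R=0$, we see that the linear
maps $Z_N$ are uniformly bounded from $L^2(\mu^\ell)$ to $L^2$. Thus
$\|Z_N(G)\|_2$ and $Ee^{itZ_N(G)}$ are Lipschitz in $G$, uniformly in $N$. By
density we may assume that $G$ is bounded.

\emph{The variance.} By \eqref{tail} it is enough to prove, for each $R$, the
convergence of $N^{-1}\sum EY_mY_n$, summed over $n_0\le m,n\le N$ with
$d(m,n)<R$. These pairs are the integer points of finitely many lines
$im-jn=k$. Two distinct lines share at most one point, so we may treat one line
at a time. Its integer points with $m,n\ge n_0$, if there are any, form a
progression
\[
(m,n)=(m_1+a\tau,\,n_1+b\tau),\qquad\tau=0,1,2,\dots,
\]
with $a,b\ge1$, and $N/\max(a,b)+O(1)$ of them have $m,n\le N$. The times
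$m,\dots,\ell m,n,\dots,\ell n$ are affine functions of $\tau$. Group them by
slope. Each group is a translate of a fixed set, so the law of the chain on it
does not depend on $\tau$, while the gaps between groups tend to infinity. By
Lemma \ref{mix}(ii), the law of $(\Xi_m,\Xi_n)$ converges in total variation as
$\tau\to\infty$. Hence $EY_mY_n$ converges along the line, and so do its
averages.

\emph{Higher cumulants.} Recall that the joint cumulant of $p$ random
variables is multilinear and is a fixed polynomial in their mixed moments. It
vanishes if the variables split into two independent nonempty families. Fix
$p\ge3$ and put $r=[\ln^2N]$. The $p$-th cumulant of $Z_N(G)$ equals
\[
N^{-p/2}\sum_{n_0\le n_1,\dots,n_p\le N}\cum(Y_{n_1},\dots,Y_{n_p}).
\]
Join $a,b\in\{1,\dots,p\}$ by an edge if $d(n_a,n_b)\le r$. Choosing the $n_a$
one by one along a spanning tree, we see from \eqref{count} that this graph is
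connected for $O(Nr^{p-1})$ tuples. Each of them contributes $O(1)$ to the sum.
For any other tuple, the variables split into two nonempty families whose sets
of times are at distance more than $r$. Replace one family by an independent
copy. By Lemma \ref{covar} this changes each mixed moment, and hence the joint
cumulant, by $O(\rho^r)$, and the new joint cumulant is zero. So the $p$-th
cumulant of $Z_N(G)$ is
\[
O\big(N^{1-p/2}r^{p-1}+N^{p/2}\rho^r\big)\to0.
\]
Consequently all moments of $Z_N(G)$ converge to those of the centered normal
law with variance $\sigma_G^2$, and the method of moments completes the proof.
\end{proof}

\section{Local limit theorem}\label{sec4}

Put $\varphi_N(\theta)=Ee^{i\theta S_N}$ and $\Delta(x,y,y')=F(x,y)-F(x,y')$,
and define
\[
\kappa(\theta)=\int\big(1-\cos(\theta\Delta)\big)\,d(\mu^{\ell-1}\times\nu).
\]
The main estimate, proved in the next section, is the following.

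\begin{lemma}\label{char}
Under \eqref{doeblin} there are $c>0$ and $N_0$ such that
$|\varphi_N(\theta)|\le2^\ell e^{-cN\kappa(\theta)}$ for all $N\ge N_0$ and
all real $\theta$.
\end{lemma}

The arithmetic hypotheses enter through the zeros of $\kappa$.

\begin{lemma}\label{zeros}
Under the conditions of Theorem \ref{general}, the bound
\begin{equation}\label{quad}
\inf_{0<|\theta|\le L}\kappa(\theta)/\theta^2>0
\end{equation}
holds for some $L>0$. It holds for $L=\pi/h$ in the lattice case and for every
$L>0$ in the non-lattice case.
\end{lemma}

\begin{proof}
Since $\mu^2\ll\nu$, whatever holds $(\mu^{\ell-1}\times\nu)$-a.e.\ also holds
$\mu^{\ell+1}$-a.e. If $\Delta$ vanished $\mu^{\ell+1}$-a.e., then
$F_\ell=\int\Delta\,d\mu(y')$ would vanish $\mu^\ell$-a.e., which is excluded.
So by Fatou's lemma
\[
\liminf_{\theta\to0}\frac{\kappa(\theta)}{\theta^2}
\ge\frac12\int\Delta^2d(\mu^{\ell-1}\times\nu)>0.
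\]
Next, suppose that $\kappa(\theta)=0$ and $\theta\ne0$. Then
$\theta\Delta\in2\pi\bbZ$ a.e., and so $2\pi/|\theta|\in B_x$ for
$\mu^{\ell-1}$-almost all $x$. This is impossible in the non-lattice case, and
it forces $|\theta|\ge2\pi/h$ in the lattice case. The lemma follows because
$\kappa$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $L$ satisfy \eqref{quad}. By Lemma \ref{char} there is $c_L>0$ such that
\begin{equation}\label{dom}
|\varphi_N(t/\sqrt N)|\le2^\ell e^{-c_Lt^2}\quad\text{for }|t|\le L\sqrt N,\
N\ge N_0.
\end{equation}
By Theorem \ref{clt}, $\varphi_N(t/\sqrt N)\to e^{-\sigma^2t^2/2}$. Hence
$e^{-\sigma^2t^2/2}\le2^\ell e^{-c_Lt^2}$ for all $t$. Letting $t\to\infty$, we
get $\sigma^2\ge2c_L>0$.

Now suppose that, for some continuous function $f$ on $[-L,L]$,
\begin{equation}\label{rep}
g(v)=\frac1{2\pi}\int_{-L}^Lf(\theta)e^{i\theta v}d\theta
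\quad\text{and}\quad f(0)=\int gd\cL_h,
\end{equation}
where $v$ ranges over $h\bbZ$ in the lattice case and over $\bbR$ in the
non-lattice case. In the former, $S_N\in h\bbZ$ a.s., by \eqref{law} and the
condition on $S_{n_0-1}$. So in both cases, for all admissible $u$,
\[
\sigma\sqrt{2\pi N}\,Eg(S_N-u)=\frac\sigma{\sqrt{2\pi}}
\int_{|t|\le L\sqrt N}f\Big(\frac t{\sqrt N}\Big)
\varphi_N\Big(\frac t{\sqrt N}\Big)e^{-itu/\sqrt N}dt.
\]
On the other hand,
\[
e^{-\frac{u^2}{2N\sigma^2}}\int gd\cL_h=\frac\sigma{\sqrt{2\pi}}
\int_\bbR f(0)e^{-\sigma^2t^2/2}e^{-itu/\sqrt N}dt.
\]
The supremum in \eqref{llt} is therefore at most
\[
\frac\sigma{\sqrt{2\pi}}\int_\bbR\Big|\bbI_{\{|t|\le L\sqrt N\}}
f\Big(\frac t{\sqrt N}\Big)\varphi_N\Big(\frac t{\sqrt N}\Big)
-f(0)e^{-\sigma^2t^2/2}\Big|\,dt,
\]
which tends to zero by \eqref{dom} and dominated convergence.

In the lattice case every compactly supported $g$ satisfies \eqref{rep}, with
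$L=\pi/h$ and $f(\theta)=h\sum_kg(kh)e^{-i\theta kh}$. This case is complete.

In the non-lattice case $L$ is arbitrary. By Fourier inversion, \eqref{rep},
and hence \eqref{llt}, holds on the class $\cH$ of real continuous integrable
functions whose Fourier transform has compact support. This class is closed
under linear combinations and products. Given a continuous compactly supported
$g$, choose $\delta>0$ so small that the function
$w(v)=(\sin(\delta v)/\delta v)^2\in\cH$ is positive on the support of $g$.
Then $g/w$, defined as zero off this support, is continuous and compactly
supported. Convolving it with a Fej\'er kernel, we find for any
$\varepsilon>0$ a function $q\in\cH$ with $\sup|q-g/w|\le\varepsilon$. The
functions $g_\pm=(q\pm\varepsilon)w$ belong to $\cH$ and satisfy
\[
g_-\le g\le g_+,\qquad\int(g_+-g_-)d\cL_0=2\varepsilon\int wd\cL_0.
\]
Applying \eqref{llt} to $g_\pm$ and letting $\varepsilon\to0$ gives
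\eqref{llt} for $g$.
\end{proof}

\section{Estimate of the characteristic function}\label{sec5}

\begin{proof}[Proof of Lemma \ref{char}]
Put $s=r_0+2$ and $N_0=2\ell s$. For $N\ge N_0$ let $J$ be the set of multiples
of $s$ in the interval $\big((1-\frac1{2\ell})N,\,N\big]$. Then
$|J|\ge N/(4\ell s)$ and $N/2-\ell\ge r_0$. Moreover,
\begin{equation}\label{rows}
(j-\tfrac12)N<jn\le jN\quad\text{for }n\in J,\ 1\le j\le\ell.
\end{equation}

\emph{Freezing the chain outside small windows.} The windows
$(\ell n-\ell,\ell n+\ell)$, $n\in J$, are disjoint. By \eqref{rows} they lie
to the right of $(\ell-1)N$, and the only multiple of $\ell$ in a window is its
center. Hence, among all the arguments of all the summands of $S_N$, the only
ones whose times fall in a window are the last arguments $\xi_{\ell n}$ of the
summands with $n\in J$.

Let $\cG$ be generated by the $\xi_t$ with $t$ outside the windows. Given
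$\cG$, the variables $\xi_{\ell n}$, $n\in J$, are independent, with laws
$Q_{\xi_{\ell n-\ell},\xi_{\ell n+\ell}}$. This is the Markov property: in the
joint law of these variables and the generators of $\cG$, each window
contributes a factor $P(\ell,a,dy)P(\ell,y,db)$, which equals
$P(2\ell,a,db)Q_{a,b}(dy)$ for $\mu$-almost all $a$. Therefore
\begin{equation}\label{product}
|\varphi_N(\theta)|\le E\big|E(e^{i\theta S_N}\mid\cG)\big|
=E\prod_{n\in J}\Phi(W_n),
\end{equation}
where
\[
\Phi(x,a,b)=\Big|\int e^{i\theta F(x,y)}dQ_{a,b}(y)\Big|\in[0,1],\qquad
W_n=(\xi_n,\dots,\xi_{(\ell-1)n},\xi_{\ell n-\ell},\xi_{\ell n+\ell}).
\]

\emph{Passing to independent copies.} The last product involves only the times
in the $\ell$ sets $J,2J,\dots,(\ell-1)J$ and $\{\ell n\pm\ell:n\in J\}$. By
\eqref{rows} these sets are $r_0$-separated. So Lemma \ref{mix}(ii) gives
\begin{equation}\label{copies}
E\prod_{n\in J}\Phi(W_n)\le2^\ell E\prod_{n\in J}\Phi(\tilde W_n),\qquad
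\tilde W_n=\big(\xi^{(1)}_n,\dots,\xi^{(\ell-1)}_{(\ell-1)n},
\xi^{(\ell)}_{\ell n-\ell},\xi^{(\ell)}_{\ell n+\ell}\big),
\end{equation}
where $\xi^{(1)},\dots,\xi^{(\ell)}$ are independent copies of the chain.

\emph{Removing the factors one at a time.} Each $\tilde W_n$ has the same law
$\lambda$, the product of $\mu^{\ell-1}$ and the law of $(\xi_0,\xi_{2\ell})$.
Since
\[
\Phi^2(x,a,b)=\iint\cos\big(\theta\Delta(x,y,y')\big)dQ_{a,b}(y)dQ_{a,b}(y'),
\]
we have
\[
\int(1-\Phi)d\lambda\ge\frac12\int(1-\Phi^2)d\lambda=\frac12\kappa(\theta).
\]
In each copy of the chain, the times used by $\tilde W_n$ exceed those used by
the earlier $\tilde W_m$, $m\in J$, by at least $s-2=r_0$. Apply Lemma
\ref{mix}(i) to each of the $\ell$ independent copies. It shows that the
conditional law of $\tilde W_n$ given the earlier $\tilde W_m$ is at least
$2^{-\ell}\lambda$. As $1-\Phi\ge0$, it follows that
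\[
E\big(\Phi(\tilde W_n)\mid\tilde W_m,\ m\in J,\ m<n\big)
\le1-2^{-\ell-1}\kappa(\theta).
\]
Using this for every $n\in J$, from the largest to the smallest, we obtain from
\eqref{product} and \eqref{copies} that
\[
|\varphi_N(\theta)|\le2^\ell\big(1-2^{-\ell-1}\kappa(\theta)\big)^{|J|}
\le2^\ell e^{-cN\kappa(\theta)},\qquad c=\frac1{2^{\ell+3}\ell s}.\qedhere
\]
\end{proof}

\section{Positive transition densities and finite state space cases}
\label{sec6}

It remains to verify the conditions of Theorem \ref{general}.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{doeblin} with $n_0=\ell$, the law of $(\xi_0,\xi_\ell,\xi_{2\ell})$
has a density $q(a,y,b)$ with respect to $\mu\times\eta\times\eta$, with values
in $[\gamma^2,\gamma^{-2}]$. So we may take
\[
Q_{a,b}(dy)=\frac{q(a,y,b)\,\eta(dy)}{\int q(a,z,b)d\eta(z)}.
\]
Then $Q_{a,b}\ge\gamma^4\eta\ge\gamma^5\mu$. Hence $\nu\ge\gamma^{10}\mu^2$,
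and $\mu^2\ll\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
If the $n_0$-th power of the transition matrix is positive, then
\eqref{doeblin} holds with the uniform measure $\eta$. In particular $\mu$
charges every state, so ``$\mu^\ell$-a.e.'' means ``everywhere''. As $F$ is
also bounded, \eqref{moments} and the conditions on $S_{n_0-1}$ hold. Given
$y,y'\in\cX$, by \eqref{common} there are states $a$ and $b$ such that
$(\xi_0,\xi_\ell,\xi_{2\ell})$ takes each of the values $(a,y,b)$ and
$(a,y',b)$ with positive probability. Hence $\nu\{(y,y')\}>0$, and
$\mu^2\ll\nu$.
\end{proof}

\end{document}
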